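\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}_2}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ball}[1]{\mathcal{B}_{#1}}
\newcommand{\one}[1]{\mathbf{1}_{#1}}

\begin{document}
\title{Internal Aggregation on the Comb by an Energy Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huss and Sava determined the shape of the \emph{divisible sandpile} on the comb lattice $\C$,
and proved that \emph{internal diffusion limited aggregation} (IDLA) almost surely fills this
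shape, up to a vanishing proportion. We give a short, self-contained proof. On a tree, we
measure the difference between two mass distributions by summing, over all edges, the square of
the mass that must cross the edge to turn one into the other. Toppling does not increase this
energy, so a single variance computation compares IDLA with the sandpile. No Green function
estimates or large deviations are needed. The same inequality gives the inner bound for
\emph{rotor-router aggregation}.
\end{abstract}

\section{Introduction}

In \emph{internal diffusion limited aggregation (IDLA)}, due to \textsc{Diaconis and Fulton}
\cite{DF}, particles are released one after another from the origin $o$ of a graph. Each follows
a simple random walk and settles at the first vacant site it meets. We write $A_n$ for the set
occupied by the first $n$ particles. \textsc{Lawler, Bramson and Griffeath} \cite{LBG} proved
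that on $\Z^d$ this set is asymptotically a Euclidean ball.

The model has two deterministic relatives. In \emph{rotor-router aggregation}, built on the
walks of \textsc{Priezzhev et al.}\ \cite{PDDK}, each vertex sends its visitors to its
neighbours in cyclic order. In the \emph{divisible sandpile} of \textsc{Levine and Peres}
\cite{LP1}, mass is continuous, and each vertex shares whatever it holds above $1$ evenly among
its neighbours. The corresponding clusters are denoted by $R_n$ and $S_n$. On $\Z^d$ the three
models have a common scaling limit \cite{LP2}.

The \emph{comb} $\C$ is the tree with vertex set $\Z^2$ whose edges are all vertical edges of the
square lattice and the horizontal edges on the $x$-axis. Its origin is $o=(0,0)$.
\textsc{Huss and Sava} \cite{HS} showed that on $\C$ the cluster $S_n$ has, up to bounded
fluctuations, the shape
\begin{equation}\label{eq:shape}
\ball{n}=\Big\{(x,y)\in\C:\ \frac{|x|}{k}+\Big(\frac{|y|}{l}\Big)^{1/2}\le n^{1/3}\Big\},
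\qquad k=\Big(\frac32\Big)^{2/3},\quad l=\frac12\Big(\frac32\Big)^{1/3}.
\end{equation}
From this they derived their main result on IDLA: almost surely,
$\ball{n(1-\varepsilon)}\subset A_n$ for all large $n$. They also gave an inner bound for $R_n$.
\textsc{Asselah and Rahmani} \cite{AR} later proved a finer inner bound for $A_n$ and a matching
outer bound, and \textsc{Kaiser, Sava-Huss and \"Uberbacher} \cite{KSU} found the same shape for
the abelian sandpile.

Both proofs of the IDLA inner bound follow the scheme of \cite{LBG}. One fixes a site, bounds the
number of particles visiting it by a difference of two sums of indicators, and proves a large
deviation estimate that can be summed over sites. To control these sums, \cite{HS} solves a
second Dirichlet problem on $\ball{n}$ and bounds the stopped Green function, while \cite{AR}
proves Green function estimates and an approximate mean value property.

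The aim of this paper is to replace that scheme by the study of one random variable, the
\emph{energy} of the difference between $A_n$ and the sandpile. The $n$-th particle increases its
expectation by at most the mean distance from $o$ at which the particle settles. On the comb the
expected energy is therefore $O(n^{5/3})$. A single vacant site in $\ball{n(1-\varepsilon)}$
forces an energy of order $n^2$, and Markov's inequality finishes the proof.

Several ingredients are borrowed. The function $\gamma$ of Section \ref{sec:sandpile} was found
in \cite{HS}, and its use with the maximum principle comes from \cite{LP1,HS}; we only shorten
that argument and make its constants explicit. Lemma \ref{lem:contraction} is a discrete form of
the known fact that partial balayage, the continuum counterpart of the divisible sandpile, is a
projection in the energy norm; see \textsc{Gustafsson and Sakai} \cite{GS},
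\textsc{Gustafsson and Roos} \cite[Section 3]{GR} and \textsc{Roos} \cite{Roos}. Comparing a
particle system with its deterministic limit in such an $H^{-1}$ norm is a familiar idea in
hydrodynamics; for the hydrodynamics of IDLA see \textsc{Gravner and Quastel} \cite{GQ}. What
appears to be new is the particle-by-particle estimate of Proposition \ref{prop:idla}, and its
use to locate the cluster. No result of these papers is assumed below.

Section \ref{sec:prelim} introduces the energy and proves the contraction inequality. In Section
\ref{sec:sandpile} we determine $S_n$ to within one site on each tooth (Theorem
\ref{thm:sandpile}). Section \ref{sec:idla} proves the inner bound for IDLA (Theorem
\ref{thm:idla}), and Section \ref{sec:rotor} the one for rotor-router aggregation (Theorem
\ref{thm:rotor}). These are Theorems 3.5, 4.2 and 5.3 of \cite{HS}. The printed formula in the
first of them needs a correction, which is explained in Remark \ref{rem:form}.

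\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is an infinite, locally finite tree with root $o$, graph distance $\d$ and
degrees $d(z)$. For $z\ne o$, let $z^-$ be the neighbour of $z$ that is closer to $o$, and let
the \emph{cone} $C_z$ consist of $z$ and all its descendants. The \emph{boundary} $\partial D$ of
a set $D$ is the set of vertices outside $D$ with a neighbour in $D$. We use the unnormalized
Laplace operator
\[
\Delta f(z)=\sum_{w\sim z}\big(f(w)-f(z)\big),
\]
and the usual \emph{maximum principle}: if $D$ is finite and nonempty and $\Delta f\ge0$ on $D$,
then $\max_D f\le\max_{\partial D}f$.

For finitely supported $f,g:G\to\R$ write $f(D)=\sum_{w\in D}f(w)$, and put
\[
\langle f,g\rangle=\sum_{z\ne o}f(C_z)\,g(C_z),\qquad \|f\|^2=\langle f,f\rangle .
\]
We call $\|f\|^2$ the \emph{energy} of $f$. A vertex $w$ lies in exactly $\d(o,w)$ cones, so
\begin{equation}\label{eq:dist}
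\|\delta_w\|^2=\d(o,w)\qquad\text{and}\qquad\sum_{z\ne o}f(C_z)=\sum_w\d(o,w)f(w).
\end{equation}
When $\Delta g$ is summed over a cone, the edges inside the cone cancel, and
\begin{equation}\label{eq:flux}
(\Delta g)(C_z)=g(z^-)-g(z).
\end{equation}

\begin{defn}
A pair $(\mu,u)$ of finitely supported functions on $G$ is \emph{stable} if $\mu\le1$, $u\ge0$,
and $\mu=1$ wherever $u>0$.
\end{defn}

One should think of $\mu$ as the result of toppling the distribution $\mu-\Delta u$, with each
vertex $z$ sending mass $u(z)$ to every neighbour. The next lemma says that toppling does not
increase distances.

\begin{lem}[Contraction]\label{lem:contraction}
If $(\mu,u)$ and $(\mu',u')$ are stable and $\mu(G)=\mu'(G)$, then
\[
\|\mu-\mu'\|\le\|(\mu-\Delta u)-(\mu'-\Delta u')\|.
\]
\end{lem}

\begin{proof}
Let $f=\mu-\mu'$ and $g=u-u'$. By stability, $fg=(1-\mu')u+(1-\mu)u'\ge0$. We use
\eqref{eq:flux}, telescope along the path from $o$ to $w$, and recall that $f(G)=0$:
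\[
\langle f,\Delta g\rangle=\sum_{z\ne o}\sum_{w\in C_z}f(w)\big(g(z^-)-g(z)\big)
=\sum_w f(w)\big(g(o)-g(w)\big)=-\sum_w f(w)g(w)\le0.
\]
Hence $\|f-\Delta g\|^2\ge\|f\|^2$.
\end{proof}

\section{Divisible Sandpile}\label{sec:sandpile}

Place mass $n\ge1$ at $o$. To \emph{topple} a vertex is to divide its mass in excess of $1$, if
any, equally among its neighbours. We topple along a sequence that contains every vertex
infinitely often. After $t$ steps the mass distribution is $n\delta_o+\Delta u^t$, where $u^t(z)$
is the mass that $z$ has sent to each neighbour. A vertex that has emitted mass retains at least
$1$, so at most $n$ vertices ever emit. By \eqref{eq:flux}, $u^t$ changes by at most $n$ along an
edge, and so $u^t\le n^2$. Thus $u^t$ increases to a finitely supported limit $u_n$, the
\emph{odometer function}. The final mass distribution is
\[
\mu_n=n\delta_o+\Delta u_n\ge0 .
\]
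It has total mass $n$. Each vertex holds at most $1$ just after it is toppled, so the pair
$(\mu_n,u_n)$ is stable. The \emph{sandpile cluster} is $S_n=\{z:\mu_n(z)=1\}$, and it contains
$o$. For $z\ne o$, equation \eqref{eq:flux} gives
\begin{equation}\label{eq:cone}
\mu_n(z)\le\mu_n(C_z)\le u_n(z^-).
\end{equation}
In particular $\mu_n$ is supported in $S_n\cup\partial S_n$.

\begin{lem}[Least action principle \cite{LP1,LP2}]\label{lem:least}
If $v:G\to[0,\infty)$ satisfies $n\delta_o+\Delta v\le1$, then $u_n\le v$.
\end{lem}

\begin{proof}
On the finite set $\{u_n>0\}$ we have $\Delta(u_n-v)=1-n\delta_o-\Delta v\ge0$, and outside it
$u_n-v\le0$. Apply the maximum principle.
\end{proof}

It follows that $u_n$ does not depend on the order of the topplings, and that $u_n\le u_{n+1}$.

\subsection{Divisible Sandpile on the Comb}

Put $r=kn^{1/3}$, so that $4r^3=9n$, and let
\[
b_n(x)=\tfrac13\max\{r-|x|,0\}^2 .
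\]
Since $l/k^2=1/3$, the set \eqref{eq:shape} is $\ball{n}=\{(x,y):|x|\le r,\ |y|\le b_n(x)\}$.

\begin{thm}\label{thm:sandpile}
For every $n\ge2$, the divisible sandpile cluster on $\C$ satisfies
\[
\big\{(x,y):|y|\le b_n(x)-1\big\}\subset S_n\subset
\big\{(x,y):|x|\le r,\ |y|\le b_n(x)+1\big\}.
\]
\end{thm}

\begin{proof}
Let $\rho>0$ solve $4\rho^3+5\rho=9n$, and define
\[
q(s)=\frac{s^2}{3}+\frac1{12},\qquad h(x)=q(\rho-|x|),\qquad
\gamma(x,y)=\frac12\big(h(x)-|y|\big)^2 .
\]
We claim that $\Delta\gamma=1-n\delta_o$. This is clear for $y\ne0$. At $(x,0)$ the two vertical
edges contribute $1-2h(x)$. For $x\ne0$ the horizontal edges contribute $2h(x)$, because
$q(s+1)^2-2q(s)^2+q(s-1)^2=4q(s)$. At $x=0$ one term $q(\rho+1)^2$ is replaced by
$q(\rho-1)^2$, which lowers the result by
$\frac12\big(q(\rho+1)^2-q(\rho-1)^2\big)=(4\rho^3+5\rho)/9=n$. This proves the claim, and Lemma
\ref{lem:least} gives $u_n\le\gamma$.

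Consider the finite set
\[
D=\big\{(x,y):|x|\le\rho,\ |y|<h(x)-\tfrac12\big\}.
\]
It contains $o$, since $n\ge2$ implies $\rho>\sqrt5/2$. On $D$ we have $h(x)>\frac12$, hence
$|x|<\rho-1$. Points of $\partial D$ therefore satisfy $|x|<\rho$ and
$h(x)-\frac12\le|y|<h(x)+\frac12$. Consequently
\[
\gamma>\tfrac18\ \text{ on }D,\qquad\gamma\le\tfrac18\ \text{ on }\partial D.
\]

\emph{The inclusion $D\subset S_n$.} We have $\Delta(\gamma-u_n)=1-\mu_n\ge0$, and
$\gamma-u_n\le\frac18$ on $\partial D$. By the maximum principle, $u_n\ge\gamma-\frac18>0$ on
$D$, so $\mu_n=1$ there.

\emph{The inclusion $S_n\subset D\cup\partial D$.} A vertex $z\notin D\cup\partial D$ lies in a
cone $C_w$ with $w^-\in\partial D$. By \eqref{eq:cone},
$\mu_n(z)\le\mu_n(C_w)\le\gamma(w^-)\le\frac18$.

It remains to compare $h$ with $b_n$. We have $\rho<r$ and
$r(r^2-\rho^2)\le r^3-\rho^3=\frac54\rho$, so $r^2-\rho^2\le\frac54$. This gives
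\begin{equation}\label{eq:hb}
b_n(x)-\tfrac13\le h(x)\le b_n(x)+\tfrac1{12}\qquad\text{for }|x|\le\rho,
\end{equation}
and $b_n(x)\le\frac5{12}$ for $|x|>\rho$. Hence the left-hand set in the theorem lies in $D$, and
the right-hand set contains $D\cup\partial D$.
\end{proof}

\begin{rem}\label{rem:form}
Theorem \ref{thm:sandpile} is the assertion of bounded fluctuations made in \cite{HS}. In
particular $S_n$ lies between the two sets obtained from $\ball{n}$ by changing $r$ to $r\pm2$,
which is the form quoted in \cite{AR}. Theorem 3.5 of \cite{HS} is printed as
$\ball{n-c}\subset S_n\subset\ball{n+c}$, with the constant added to the mass, and this cannot be
taken literally. Indeed, fix $c\ge0$, let $m$ be a large integer, and let $n$ be the least integer
with $(0,m)\in\ball{n-c}$. Then $b_n(0)=m+o(1)$, so \eqref{eq:cone} and \eqref{eq:hb} give
$\mu_n(0,m)\le\gamma(0,m-1)\le\frac12(\frac{13}{12})^2+o(1)<1$. Thus $(0,m)\notin S_n$.
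\end{rem}

A cluster that misses a site also misses the whole tooth above it. This turns a bound on the
energy into an inner bound.

\begin{lem}\label{lem:hole}
Let $n\ge2$, and let $A\subset\C$ be a finite connected set containing $o$. If $(x,y)\notin A$,
then
\[
b_n(x)-|y|<1+\big(3\,\|\one{A}-\mu_n\|^2\big)^{1/3}.
\]
\end{lem}

\begin{proof}
We may assume that $y\ge0$ and $m=\lfloor b_n(x)-y\rfloor\ge1$. By Theorem \ref{thm:sandpile},
the vertices $z_j=(x,y+m-j)$, $1\le j\le m$, belong to $S_n$. The cone of $z_j$ contains
$z_1,\dots,z_j$ and is disjoint from $A$. Therefore
$\|\one{A}-\mu_n\|^2\ge1^2+\dots+m^2\ge m^3/3$.
\end{proof}

\section{Internal Diffusion Limited Aggregation}\label{sec:idla}

Let $A_1=\{o\}$. Given $A_n$, run an independent simple random walk from $o$, let $Z_{n+1}$ be the
first vertex it visits outside $A_n$, and set $A_{n+1}=A_n\cup\{Z_{n+1}\}$. Each $A_n$ is
connected and has only finitely many possible values, so all expectations below are finite.

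\begin{thm}\label{thm:idla}
Let $A_n$ be the IDLA cluster on $\C$. For every $\varepsilon\in(0,1)$, with probability $1$,
\[
\ball{n(1-\varepsilon)}\subset A_n\qquad\text{for all sufficiently large }n.
\]
\end{thm}

\subsection{The energy estimate}

Write $\theta_n=\one{A_n}-\mu_n$ for the difference between IDLA and the sandpile.

\begin{prop}\label{prop:idla}
On every infinite, locally finite tree,
\[
\E\|\theta_n\|^2\le n+2\sum_w\d(o,w)\,\mu_n(w).
\]
\end{prop}

\begin{proof}
Condition on $A_n$. Let $\omega$ be the law of $Z_{n+1}$, and let $d(z)g(z)$ be the expected
number of steps that the new particle takes from $z$ before it settles. Its expected number of
arrivals at $z$ is $\sum_{w\sim z}g(w)$. Subtracting departures from arrivals, we get
$\Delta g=\omega-\delta_o$.

The function $g$ is supported in $A_n$, and $\omega$ is a probability measure supported outside
$A_n$. Also $0\le u_{n+1}-u_n\le u_{n+1}$. Hence the two pairs
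\[
(\one{A_n}+\omega,\ g)\qquad\text{and}\qquad(\mu_{n+1},\ u_{n+1}-u_n)
\]
are stable, and both have mass $n+1$. For these pairs, $\mu-\Delta u$ equals
$\one{A_n}+\delta_o$ and $\mu_n+\delta_o$ respectively. Lemma \ref{lem:contraction} yields
\[
\|\one{A_n}+\omega-\mu_{n+1}\|\le\|\theta_n\|.
\]
Now $\theta_{n+1}=(\one{A_n}+\omega-\mu_{n+1})+(\delta_{Z_{n+1}}-\omega)$. The first term is
determined by $A_n$. The second has conditional mean zero, and its conditional expected energy is
at most that of $\delta_{Z_{n+1}}$. By \eqref{eq:dist},
\[
\E\|\theta_{n+1}\|^2\le\E\|\theta_n\|^2+\E\,\d(o,Z_{n+1}).
\]
Since $\theta_1=0$, summing over the particles gives
\begin{equation}\label{eq:sum}
\E\|\theta_n\|^2\le\E\sum_{w\in A_n}\d(o,w).
\end{equation}

To bound the right-hand side we use \eqref{eq:dist}, the connectedness of $A_n$, and the
inequality $t\le\frac12(1+t^2)$:
\[
\sum_{w\in A_n}\d(o,w)=\sum_{z\in A_n\setminus\{o\}}\big(\mu_n(C_z)+\theta_n(C_z)\big)
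\le\sum_w\d(o,w)\,\mu_n(w)+\frac n2+\frac12\|\theta_n\|^2 .
\]
Insert this in \eqref{eq:sum} and rearrange.
\end{proof}

\subsection{IDLA inner bound}

\begin{proof}[Proof of Theorem \ref{thm:idla}]
The measure $\mu_n$ is supported in $S_n\cup\partial S_n$, which by Theorem \ref{thm:sandpile}
lies within distance $O(n^{2/3})$ of $o$. So Proposition \ref{prop:idla} gives
$\E\|\theta_n\|^2=O(n^{5/3})$.

Let $\delta=\varepsilon/2$ and $r'=(1-\delta)^{1/3}r$. Every $(x,y)\in\ball{n(1-\delta)}$ has
$|x|\le r'$ and
\[
b_n(x)-|y|\ge\tfrac13\big((r-|x|)^2-(r'-|x|)^2\big)\ge\tfrac13(r-r')^2,
\]
and the last expression is a positive constant times $n^{2/3}$. By Lemma \ref{lem:hole}, there is
$c_\delta>0$ such that, for large $n$, the event $\ball{n(1-\delta)}\not\subset A_n$ implies
$\|\theta_n\|^2\ge c_\delta n^2$. By Markov's inequality,
\[
\P\big[\ball{n(1-\delta)}\not\subset A_n\big]=O(n^{-1/3}).
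\]
These probabilities are summable along $n=j^4$. By the Borel--Cantelli lemma, almost surely
$\ball{j^4(1-\delta)}\subset A_{j^4}$ for all large $j$. Finally, if $j^4\le n<(j+1)^4$ and $j$ is
large, then $n(1-\varepsilon)\le j^4(1-\delta)$, and
\[
\ball{n(1-\varepsilon)}\subset\ball{j^4(1-\delta)}\subset A_{j^4}\subset A_n.\qedhere
\]
\end{proof}

\section{Rotor-Router Aggregation}\label{sec:rotor}

Give each vertex a cyclic order of its neighbours and a rotor pointing to one of them. A particle
at an occupied vertex advances the rotor there by one position and follows it. Particles start
from $o$ one at a time and settle at the first vacant vertex, and the rotors are never reset.
Every particle does settle, since a walk that visits a vertex infinitely often does the same for
its neighbours. Let $R_n$ be the cluster formed by $n$ particles.

As in \cite{LP1}, we use that the net flow of particles along an edge differs by a bounded amount
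from the gradient of the odometer.

\begin{prop}\label{prop:rotor}
On every infinite, locally finite tree, and for every choice of cyclic orders and initial rotors,
$\|\one{R_n}-\mu_n\|^2\le n$.
\end{prop}

\begin{proof}
Let $N(z,w)$ count the steps from $z$ to $w$ made by the $n$ particles, and let
$u(z)=\min_{w\sim z}N(z,w)$. Then $N(z,w)-u(z)\in\{0,1\}$ for $w\sim z$, and the pair
$(\one{R_n},u)$ is stable. For $z\ne o$, the number of particles that end in $C_z$ is
$N(z^-,z)-N(z,z^-)$. So by \eqref{eq:flux}, the function $f=\one{R_n}-\Delta u$ satisfies
\[
f(C_z)=\big(N(z^-,z)-u(z^-)\big)-\big(N(z,z^-)-u(z)\big)\in\{-1,0,1\}.
\]
If $z\notin R_n$, then the edge between $z^-$ and $z$ was never used, and all four terms vanish.
Thus $\|f\|^2\le n$. Lemma \ref{lem:contraction} gives
$\|\one{R_n}-\mu_n\|\le\|f-n\delta_o\|=\|f\|$.
\end{proof}

Together with Lemma \ref{lem:hole}, this proves the following.

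\begin{thm}\label{thm:rotor}
On $\C$, for every $n\ge2$ and every choice of cyclic orders and initial rotors,
\[
\big\{(x,y):|y|\le b_n(x)-1-(3n)^{1/3}\big\}\subset R_n .
\]
\end{thm}

Theorem 5.3 of \cite{HS} asserts, for suitable constants and large $n$, that $R_n$ contains the
points with $|x|\le r-c_1n^{1/6}$ and $|y|\le b_n(x)+c_2|x|-c_3n^{1/3}$. Since
$|x|\le kn^{1/3}$, this follows from Theorem \ref{thm:rotor} for any $c_1,c_2\ge0$, with
$c_3=2+kc_2$.

\paragraph*{Remarks.}
The energy also limits how far a cluster can protrude. Suppose that $A$ is finite, connected and
contains $o$, and that $z\in A$ is at distance $m+1$ from $S_n$. By \eqref{eq:cone}, the cones of
the last $m$ vertices on the path from $o$ to $z$ carry no sand, so again
$\|\one{A}-\mu_n\|^2\ge m^3/3$. For example, on any infinite, locally finite tree, every vertex of
$R_n$ is within distance $1+(3n)^{1/3}$ of $S_n$.

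On the comb, bounds of this kind are useful along the teeth but too weak along the $x$-axis. We
therefore do not recover the outer bound for IDLA, nor the finer fluctuation estimates, of
\cite{AR}. Neither is part of the results of \cite{HS}.

\begin{thebibliography}{99}

\bibitem{AR}
A.~Asselah and H.~Rahmani,
Fluctuations for internal DLA on the comb,
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016), 58--83. arXiv:1309.3444.

\bibitem{DF}
P.~Diaconis and W.~Fulton,
A growth model, a game, an algebra, Lagrange inversion, and characteristic classes,
\emph{Rend. Sem. Mat. Univ. Politec. Torino} 49 (1991), 95--119.

\bibitem{GQ}
J.~Gravner and J.~Quastel,
Internal DLA and the Stefan problem,
\emph{Ann. Probab.} 28 (2000), 1528--1562.

\bibitem{GR}
B.~Gustafsson and J.~Roos,
Partial balayage on Riemannian manifolds,
arXiv:1605.03102.

\bibitem{GS}
B.~Gustafsson and M.~Sakai,
Properties of some balayage operators, with applications to quadrature domains and moving
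boundary problems,
\emph{Nonlinear Anal.} 22 (1994), 1221--1245.

\bibitem{HS}
W.~Huss and E.~Sava,
Internal aggregation models on comb lattices,
\emph{Electron. J. Probab.} 17 (2012), no.~30, 1--21. arXiv:1106.4468.

\bibitem{KSU}
R.~Kaiser, E.~Sava-Huss and J.~\"Uberbacher,
Limit shape, avalanches, and stabilisation of abelian sandpiles on comb lattices,
arXiv:2609.21359.

\bibitem{LBG}
G.~F.~Lawler, M.~Bramson and D.~Griffeath,
Internal diffusion limited aggregation,
\emph{Ann. Probab.} 20 (1992), 2117--2140.

\bibitem{LP1}
L.~Levine and Y.~Peres,
Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile,
\emph{Potential Anal.} 30 (2009), 1--27.

\bibitem{LP2}
L.~Levine and Y.~Peres,
Scaling limits for internal aggregation models with multiple sources,
\emph{J. Anal. Math.} 111 (2010), 151--219.

\bibitem{PDDK}
V.~B.~Priezzhev, D.~Dhar, A.~Dhar and S.~Krishnamurthy,
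Eulerian walkers as a model of self-organized criticality,
\emph{Phys. Rev. Lett.} 77 (1996), 5079--5082.

\bibitem{Roos}
J.~Roos,
Partial balayage and a generalization of the divisible sandpile model,
arXiv:1605.03095.

\end{thebibliography}

\end{document}
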